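\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cork}{\operatorname{corank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newenvironment{stat}[1]{\par\medskip{\bf #1.}\ \slshape}{\par\medskip}
\newenvironment{claim}[1]{\par\medskip\noindent{\it Claim} #1.\ \slshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\bf ON THE CORANK OF GAUSSIAN MAPS\\ FOR ARBITRARY POLARIZED K3 SURFACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
ABSTRACT: Let $L$ be any ample line bundle, of genus $g$, on any complex K3 surface $S$. We compute the corank of the Gaussian map $\Phi_L:\bigwedge^2H^0(L)\to H^0(\Omega^1_S\otimes L^2)$ and of all the maps $\Phi_{L,L^m}$. For instance, if $L$ is very ample and $g\ge 11$, the corank of $\Phi_L$ is $2g-13$ if $S$ contains an elliptic cubic, $g-7$ if it contains an elliptic quartic, and $0$ otherwise. We also give a necessary and sufficient numerical condition for the surjectivity of the $k$-th higher Gaussian map when $L^2>2(k+2)^2$. The main tool is the birational geometry of the Hilbert square of $S$.
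\end{quote}

\sect{1. INTRODUCTION}

Let $S$ be a smooth complex K3 surface and $L$ an ample line bundle with $L^2=2g-2$. For $m\ge1$ let $R(L,L^m)$ be the kernel of the multiplication map $H^0(L)\otimes H^0(L^m)\to H^0(L^{m+1})$. The Gaussian map
$$\Phi_{L,L^m}:R(L,L^m)\to H^0(S,\Omega^1_S\otimes L^{m+1})$$
is induced by $\sigma\otimes\tau\mapsto\sigma\,d\tau-\tau\,d\sigma$. For $m=1$ it has the same image as its restriction $\Phi_L$ to $\bigwedge^2H^0(L)$. Ciliberto, Lopez and Miranda [CLM] computed the corank of $\Phi_L$ when $(S,L)$ is general in its moduli space, except for primitive $L$ with $g\le16$.

Here we compute the corank of all these maps for {\it every} pair $(S,L)$. The method of [CLM], due to Ein, applies a vanishing theorem to a nef line bundle on the blow-up of $S\times S$. Following R\'\i os Ortiz [R], we work instead on the Hilbert square $S^{[2]}$. The relevant line bundle is often not nef: a line or a conic on $S$ is enough to prevent it. In section 2 we follow its cohomology through flops and reflections. In sections 3 and 4 we find the kernel of $\Phi_L$, and deduce the corank using Knutsen's computation [Kn] of $h^1(\Omega^1_S\otimes L^2)$.

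Let $e$ be the least degree $L\cdot F$ of a smooth elliptic curve $F\subset S$, with $e=\infty$ if there is none. If $L$ is very ample then $e\ge3$. The following conditions single out a few special surfaces of genus at most $10$:
\begin{itemize}
\item[(a)] there is an elliptic curve $F$ with $L\cdot F=3$ and $L-3F$ effective;
\item[(b)] $e=4$ and there are elliptic curves $F,F'$ with $L\cdot F=L\cdot F'=4$ and $F\cdot F'=2$;
\item[(c)] $e\ge4$ and there is a divisor $B$ with $B^2=2$ and $L\cdot B=6$.
\end{itemize}

\begin{stat}{Theorem (1.1)}
Let $L$ be any very ample line bundle of genus $g$ on any K3 surface $S$. The corank of $\Phi_L$ is as follows:
\begin{center}\upshape
\begin{tabular}{|c|l|c|}\hline
$g$ & surface & $\cork\Phi_L$\\ \hline
$\le 6$ & any & $0$\\ \hline
$7$ & (a) holds & $2$\\
$7,8,9$ & (b) holds & $2g-12$\\
$7,8$ & (c) holds and (b) does not & $1$\\
$9,10$ & (c) holds & $2g-12$\\ \hline
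$\ge7$ & any other with $e=3$ & $2g-13$\\
$\ge7$ & any other with $e=4$ & $g-7$\\
$\ge7$ & any other with $e\ge5$ & $0$\\ \hline
\end{tabular}
\end{center}
For $m\ge2$ the map $\Phi_{L,L^m}$ is surjective, unless $m=2$, $e=3$ and $g\ge6$. In that case its corank is $g-5$.
\end{stat}

The coranks for line bundles that are ample but not very ample are given in Proposition (5.1).

The method also applies to the higher Gaussian maps
$$\gamma^k_L:H^0(S\times S,\mathcal I_\Delta^k\otimes(L\boxtimes L))\to H^0(S,\Sym^k\Omega^1_S\otimes L^2),$$
where $\Delta$ is the diagonal. Thus $\gamma^0_L$ is multiplication and $\gamma^1_L=\Phi_{L,L}$ up to a scalar.

\begin{stat}{Theorem (1.2)}
Let $k\ge0$, set $a=k+2$, and let $L$ be a nef line bundle on a K3 surface $S$ with $L^2>2a^2$. Then $\gamma^k_L$ fails to be surjective if and only if there are an effective divisor $D\ne0$ and an integer $b\ge1$ satisfying one of the following:

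(i) $D^2=2b^2-2$, $L\cdot D\le 2ab-2$, and $D$ is not divisible by $2$ in $\Pic S$;

(ii) $2D^2=b^2-1$ and $L\cdot D\le ab-2$;

(iii) $2D^2=b^2-5$ and $L\cdot D\le ab-3$.

\noindent In particular, if $k\ge1$ and $L^2>\frac92(k+1)^2$, then $\gamma^k_L$ is surjective if and only if all smooth rational curves on $S$ have degree at least $k$ and all elliptic curves have degree at least $2k+3$.
\end{stat}

The closest earlier work is [R]. There the surjectivity of $\gamma^k_L$ is deduced from the vanishing of an $H^1$ on $S^{[2]}$, and it is obtained for all $k>0$ when $\Pic S=\mathbb ZL$ [R, Theorems A and C]. This covers the general primitive surfaces left open in [CLM]. For other surfaces [R] derives sufficient conditions from an ampleness criterion. What we add is the exact corank of $\Phi_{L,L^m}$ with no generality assumption, and conditions that are both necessary and sufficient for each single map $\gamma^k_L$. The nonvanishing of the $H^1$ above does not formally imply that $\gamma_L^k$ has a cokernel, and section 6 is devoted to this point. The case $k=0$ of Theorem (1.2) is due to Saint-Donat [SD], and the coranks of $\Phi_L$ for double planes are due to Duflot [D].

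We will often use the Hodge index theorem and the following standard fact. If $G\neq 0$ is effective with $G^2=0$, reflections in smooth rational curves take $G$ to a multiple of an elliptic curve without raising its degree. Hence $L\cdot G\ge e$, and for ample $L$ equality forces $G$ to be the class of an elliptic curve. We write $x^+=\max(x,0)$ and $\binom x2=x(x-1)/2$ for every integer $x$.

\sect{2. THE HILBERT SQUARE APPROACH TO GAUSSIAN MAPS}

Let $E\subset S^{[2]}$ be the divisor of nonreduced subschemes. It is a $\PP^1$-bundle $p:E\to S$, and its class is $2\delta$, where $\Pic S^{[2]}=\Pic S\oplus\mathbb Z\delta$. The Beauville--Bogomolov form is
$$(D-b\delta,D'-b'\delta)=D\cdot D'-2bb',$$
and we set $q(M)=(M,M)$.

Let $A\in\Pic S$ and $k\ge0$. The sections of $N=A-k\delta$ are the sections of $A\boxtimes A$ that vanish to order at least $k$ on $\Delta$ and are symmetric for even $k$, skew for odd $k$. Moreover $H^i(E,N|_E)=H^i(S,\Sym^k\Omega^1_S\otimes A^2)$, and $\gamma^k_A$ has the same image as the restriction map
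$$r_N:H^0(S^{[2]},N)\to H^0(E,N|_E)$$
(see [R, \S2]). In particular
\begin{equation}
H^0(A-2\delta)=I_2(A):=\ker\{\Sym^2H^0(A)\to H^0(A^2)\},\qquad H^0(A-3\delta)=\ker\Phi_A.\tag{2.1}
\end{equation}

By a {\it model} we mean a projective hyperk\"ahler fourfold $X$ with a birational map to $S^{[2]}$. This identifies the Picard groups, the forms $q$ and the spaces of sections. Let $\CC$ be the component of $\{q>0\}$ in $\Pic X\otimes\mathbb R$ that contains the ample classes. The divisibility $\dv\kappa$ is the positive generator of $(\kappa,H^2(X,\mathbb Z))$.

A {\it root} is a class $\kappa\in\Pic X$ with $q(\kappa)=-2$. A {\it plane class} is one with $q(\kappa)=-10$ and $\dv\kappa=2$. These are the {\it wall classes}. A wall class is {\it positive} if it pairs positively with the ample classes of $X$. We put $\deg_\kappa M=(M,\kappa)/\dv\kappa$. We will use the following known results.

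\begin{itemize}
\item[(F1)] $\chi(M)=\binom{q(M)/2+3}{2}$ for $M\in\Pic X$ [EGL].
\item[(F2)] $H^3(M)=H^4(M)=0$ if $M\in\CC$ [V].
\item[(F3)] The hyperplanes orthogonal to the wall classes are locally finite in $\CC$ and cut it into chambers, one of which is the ample cone. The roots alone define larger chambers, one of which is the interior of the movable cone ([BM], [DM, Theorem 5.1]).
\item[(F4)] If a positive plane class $\kappa$ defines a facet of the ample cone, the adjacent chamber is the ample cone of the model $X'$ obtained by the Mukai flop of finitely many disjoint planes. Their contraction $\pi$ is locally analytically that of the zero section of $T^*\PP^2$, and $M$ has degree $\deg_\kappa M$ on their lines ([WW], [HT], [DM, Remark 5.2]).
\item[(F5)] Distinct prime divisors pair nonnegatively. The prime divisors of negative square correspond to the {\it simple} roots $\kappa$, that is, the positive roots defining facets of the movable cone. The divisor $\Theta_\kappa$ corresponding to $\kappa$ has class $(\dv\kappa)\kappa$ ([Bo], [M1], [M2]).
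\item[(F6)] A primitive nef class of square zero is the pull-back of $\OO(1)$ under a Lagrangian fibration $X\to\PP^2$ ([BM], [DM, Remark 5.2]).
\end{itemize}

Call a positive wall class $\kappa$ {\it deep for $M$} if it is a root with $\deg_\kappa M\le-2$ or a plane class with $\deg_\kappa M\le-3$. Set $\epsilon(M)=h^0(M)-\chi(M)$. The next three lemmas are modelled on the vanishing theorem of Knutsen and Lopez for surfaces [KL].

\begin{stat}{Lemma (2.2)}
Let $M\in\CC$ be a line bundle. Then $\epsilon(M)\ge0$, and $\epsilon(M)>0$ if and only if some root is deep for $M$.
\end{stat}

\begin{pf}
We use induction on the pairing of $M$ with a fixed ample class. If $M$ is nonnegative on all simple roots, it lies in the closed movable cone. Then no root is deep, $M$ is nef and big on some model, and $\epsilon(M)=0$ by Kawamata--Viehweg vanishing.

Otherwise let $\kappa$ be a simple root with $\deg_\kappa M=-n<0$. By (F5), $h^0(M)=h^0(M-\Theta_\kappa)$. The reflection in $\kappa$ is $s_\kappa M=M-n\Theta_\kappa$, so $M-\Theta_\kappa$ lies on the segment from $M$ to $s_\kappa M$. Thus it lies in $\CC$ and $q(M-\Theta_\kappa)\ge q(M)$, with equality exactly when $n=1$. If $n\ge2$, then $\kappa$ is deep and $\epsilon(M)>\epsilon(M-\Theta_\kappa)\ge0$. If $n=1$, then $\epsilon(M)=\epsilon(s_\kappa M)$. Since $s_\kappa$ permutes the positive roots other than $\kappa$, the class $M$ has a deep root if and only if $s_\kappa M$ has one.
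\end{pf}

\begin{stat}{Lemma (2.3)}
Let $\kappa$ be a positive wall class defining a facet of the ample cone of $X$, and let $\deg_\kappa M=-n<0$.

(i) If $\kappa$ is a root and $n=1$, then $H^i(X,M)\cong H^i(X,s_\kappa M)$ for all $i$.

(ii) If $\kappa$ is a plane class and $n\le2$, then $H^i(X,M)\cong H^i(X',M)$ for all $i$.

(iii) If $\kappa$ is a plane class and $M\in\CC$, there is a natural exact sequence
$$H^2(X',M)\to H^2(X,M)\to H^0(R^2\pi_*M)\to0 .$$
Each plane contributes $\mu(n)=\sum_{j\ge0}h^0(\Sym^j\Omega^1_{\PP^2}(n-3))$ to the dimension of the last term. The function $\mu$ vanishes for $n\le2$ and is strictly increasing for $n\ge2$.
\end{stat}

\begin{pf}
(i) The facet defines an extremal contraction $\pi:X\to\overline X$ of $\Theta=\Theta_\kappa$, and $\overline X$ is $\mathbb Q$-factorial with canonical singularities. Both $M-\Theta$ and $-M$ are $\pi$-ample, so they have no higher direct images.

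A local section over $\overline X$ of a $\pi$-antiample line bundle vanishes on $\Theta$. Hence $\pi_*(M-\Theta)=\pi_*M$, and $\pi_*(-M)=\pi_*(-M+j\Theta)$ for all $j\ge0$. So $\pi_*(-M)$ is reflexive of rank one, and it is Cohen--Macaulay by [KM, Corollary 5.25]. By duality $R\pi_*M=R\mathcal Hom(\pi_*(-M),\omega_{\overline X})$ is concentrated in degree zero. Therefore $R\pi_*M=R\pi_*(M-\Theta)$.

(ii), (iii) Let $\pi':X'\to\overline X$ be the flopped contraction. As $M$ is $\pi'$-ample and $\pi'_*M=\pi_*M$, we have $H^i(\overline X,\pi_*M)=H^i(X',M)$. For $i>0$, by (F4) and the theorem on formal functions, each plane contributes $\bigoplus_jH^i(\Sym^jT_{\PP^2}(-n))$ to the finite length sheaf $R^i\pi_*M$. For $n\le2$ this is zero, by the symmetric powers of the Euler sequence, and (ii) follows. The sequence in (iii) comes from the Leray spectral sequence, since $H^3(X',M)=0$ by (F2). Serre duality gives the formula for $\mu$. Its terms are nondecreasing in $n$, and the term $j=0$ is strictly increasing for $n\ge2$.
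\end{pf}

\begin{stat}{Lemma (2.4)}
Let $M\ne0$ be a line bundle in the closure of $\CC$.

(i) If no class is deep for $M$, then an isometry of $\Pic X$ takes $M$ to a line bundle that is nef on some model and has there the same cohomology as $M$ has on $X$.

(ii) If $M\in\CC$, then $H^1(X,M)=0$ if and only if no class is deep for $M$.
\end{stat}

\begin{pf}
Let $W(M)$ be the set of positive wall classes $\kappa$ with $(M,\kappa)<0$. We first check that it is finite. Fix an ample $A$ and put $x=(\kappa,A)$, $y=-(\kappa,M)$. The projection of $\kappa$ to the span of $A$ and $M$ has square at least $-10$, that is
$$q(M)x^2+2(A,M)xy+q(A)y^2\le10\big((A,M)^2-q(A)q(M)\big).$$
This bounds $x$, and $A^\perp$ is negative definite.

If $W(M)$ is empty then $M$ is nef. Otherwise some $\kappa\in W(M)$ defines a facet of the ample cone. If $\kappa$ is not deep, replace $(X,M)$ by $(X,s_\kappa M)$ or $(X',M)$ as in Lemma (2.3). The cohomology does not change. Adjacent chambers are separated by a single hyperplane, so the new set $W$ is in bijection with $W(M)\setminus\{\kappa\}$, with the same squares and degrees. Induction proves (i), and with Kawamata--Viehweg vanishing also the ``if'' part of (ii).

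By (F2) and Lemma (2.2), $h^1(M)=\epsilon(M)+h^2(M)$ is positive if there is a deep root. If there are deep classes but no deep root, the process above stops at a facet given by a deep plane class. Then $h^2(M)>0$ by Lemma (2.3)(iii), so again $h^1(M)>0$.
\end{pf}

From now on $X=S^{[2]}$.

\begin{stat}{Lemma (2.5)}
Let $L$ be nef and big, $a\ge0$ and $M=L-a\delta$.

(i) Every class in $W(M)$ has the form $D-b\delta$ with $D\ne0$ effective and $b\ge1$. The deep classes correspond to the pairs listed in Theorem (1.2).

(ii) There is a deep class with $b=1$ if and only if $S$ contains an elliptic curve of degree at most $2a-2$ or a smooth rational curve of degree at most $a-3$.

(iii) If $a\ge3$ and $L^2\ge\frac92(a-1)^2$, then every deep class has $b=1$, unless $2L=3(a-1)B$ with $B^2=2$.
\end{stat}

\begin{pf}
As $H^2(S,\mathbb Z)$ is unimodular, the wall classes are of three kinds. There are the roots $D-b\delta$ of divisibility $1$, with $D^2=2b^2-2$ and $D$ not divisible by $2$. There are the roots $2D-b\delta$ of divisibility $2$, with $2D^2=b^2-1$. Finally there are the plane classes $2D-b\delta$, with $2D^2=b^2-5$.

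In all cases $D^2\ge-2$. The class $A-t\delta$ is ample for $A$ ample and $0<t\ll1$. So, by Riemann--Roch, the positive wall classes are $\delta$ and those with $D\ne0$ effective. This gives (i). For (ii) use the fact recalled at the end of section 1, and that an effective divisor of square $-2$ contains a smooth rational curve.

For a deep root with $b\ge2$, respectively a deep plane class with $b\ge3$, the index theorem gives
$$L^2\le\frac{2(ab-1)^2}{b^2-1},\qquad\text{respectively}\qquad L^2\le\frac{2(ab-3)^2}{b^2-5}.$$
As functions of $b$, both bounds first decrease strictly and then increase to the limit $2a^2\le\frac92(a-1)^2$. Their initial values are $\frac23(2a-1)^2<\frac92(a-1)^2$ and $\frac92(a-1)^2$. So we must have a plane class with $b=3$, and equality in the index theorem. This proves (iii).
\end{pf}

\sect{3. THE CORANK FOR EMBEDDED K3 SURFACES}

In this section and the next, $L$ is very ample and embeds $S$ in $\PP^g$ with normal bundle $\mathcal N$. By [SD], $S$ is arithmetically Cohen--Macaulay, and its ideal is generated by quadrics if $g\ge5$ and $e\ge4$. Up to a scalar, $\Phi_{L,L^m}$ is the map $H^0(\Omega^1_{\PP^g}(m+1)|_S)\to H^0(\Omega^1_S(m+1))$. Hence
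\begin{equation}
\operatorname{Coker}\Phi_{L,L^m}\subseteq H^1(\mathcal N^*(m+1))=H^1(\mathcal N(-m-1))^*.\tag{3.1}
\end{equation}

We start with the case $e=3$, where $S$ is a divisor in a scroll. Recall Bott vanishing on a smooth projective toric variety $T$: one has $H^i(\Omega^1_T(G))=0$ for $i>0$ and $G$ ample.

\begin{stat}{Lemma (3.2)}
Let $\mathcal V$ be an ample vector bundle on $\PP^1$ and $f:T=\PP(\mathcal V)\to\PP^1$, with tautological class $H$ and fibre $F$. If $G=jH+lF\ne0$ with $j,l\ge0$, then $\Phi_{H,G}:R(H,G)\to H^0(\Omega^1_T(H+G))$ is surjective.
\end{stat}

\begin{pf}
For globally generated bundles on $\PP^1$, the tensor product of the spaces of sections surjects onto the sections of the tensor product. It follows that $R(H,G)$ surjects onto
$$H^0(\Omega^1_{T/\PP^1}(H+G))=H^0\big(\ker\{\mathcal V\otimes f_*G\to f_*(H+G)\}\big).$$
It remains to obtain the sections of $f^*\Omega^1_{\PP^1}(H+G)$. Let $s,t$ be a basis of $H^0(F)$. These sections are spanned by the forms $uv(s\,dt-t\,ds)$ with $u\in H^0(H-F)$ and $v\in H^0(G-F)$. Twice such a form is the image of $us\otimes vt-ut\otimes vs$.
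\end{pf}

\begin{stat}{Proposition (3.3)}
Theorem (1.1) holds when $e=3$ and $g\ge5$.
\end{stat}

\begin{pf}
Let $f:S\to\PP^1$ be given by an elliptic cubic $F$. Then $R^1f_*L=0$ and $f_*L=\bigoplus_{i=1}^3\OO(d_i)$, with $d_1\ge d_2\ge d_3$ and $\sum d_i=g-2$. The surface $S$ is a divisor in $T=\PP(f_*L)$, of class $-K_T=3H-(g-4)F$ by adjunction. If $d_3\le0$, the section of $T$ given by $\OO(d_3)$ meets $S$ negatively. It then lies in $S$ and has degree $d_3\le0$, which is absurd. So $f_*L$ is ample and $S\subset T\subset\PP^g$.

Put $G=(m-2)H+(g-4)F$ and $\mathcal F=\Omega^1_T((m+1)H)$. We have exact sequences
$$0\to\Omega^1_T(G)\to\mathcal F\to\mathcal F|_S\to0,\qquad 0\to\OO_S(G)\to\mathcal F|_S\to\Omega^1_S(m+1)\to0 .$$
For $m=1$ the bundle $\Omega^1_T(G)$ has no cohomology on the fibres. For $m\ge3$ it has no higher cohomology, by Bott vanishing. For $m=2$ we have $H^2(\Omega^1_T(G))=0$ and $H^1(\Omega^1_T(G))=H^0(\OO_{\PP^1}(g-4))$. In this last case the composite
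$$H^0(\OO_T(G))\to H^0(\OO_S(G))\to H^0(\mathcal F|_S)\to H^1(\Omega^1_T(G))$$
is, up to a scalar, multiplication by $c_1(\OO_T(S))$. It is bijective because $S$ has nonzero degree on the fibres.

So for every $m$ we get $H^1(\mathcal F|_S)=0$, and $H^0(\mathcal F)$ and $H^0(\mathcal F|_S)$ have the same image in $H^0(\Omega^1_S(m+1))$. By Lemma (3.2) this is the image of $\Phi_{L,L^m}$. Hence
$$\cork\Phi_{L,L^m}=h^1(\OO_S(G)).$$
This is $0$ for $m\ge3$ and $g-5$ for $m=2$. For $m=1$ it is
$$h^1(L-(g-4)F)=\sum_i(g-5-d_i)^+.$$
The sum equals $2g-13$, unless $(d_1,d_2,d_3)=(g-4,1,1)$, when it equals $2(g-6)^+$. This type is the only possible one for $g=5,6$, and for $g=7$ it means that $L-3F$ is effective. It cannot occur for $g\ge8$, since the equation of $S$ would vanish on the surface $\PP(\OO(1)^{\oplus2})\subset T$.
\end{pf}

\begin{stat}{Proposition (3.4)}
If $e\ge4$ and $g\ge5$, then $H^1(\mathcal N(-j))=0$ for all $j\ge3$.
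\end{stat}

\begin{pf}
Let $\mathsf A=\mathsf P/\mathsf I$ be the homogeneous coordinate ring of $S$, and let $\mathsf H$ be the first Koszul homology module of a basis $Q_1,\dots,Q_r$ of $\mathsf I_2$. A smooth hyperplane section $\{x=0\}$ is a canonical curve whose ideal is generated by quadrics, so its coordinate ring is Koszul [PP]. The first syzygies of the ideal of a Koszul algebra are generated by linear syzygies and Koszul syzygies [Ms, Proposition 2.8]. As $x$ is regular on $\mathsf A$, the first Koszul homology for the curve is $\mathsf H/x\mathsf H$. Hence $\mathsf H$ is generated in degree $3$.

Let $\mathcal K$ be the kernel of $\OO_S(-2)^r\to\mathcal N^*$. It is a quotient of the sheaf associated with $\mathsf H$, and $\operatorname{Hom}(\mathcal K,\OO_S(-j))$ surjects onto $H^1(\mathcal N(-j))$. If the latter is nonzero, we get a nonzero graded homomorphism $\theta:\mathsf H\to\mathsf A(-j)$. This forces $j=3$, and then $\theta$ takes some linear syzygy to $1$. We exclude this by an argument of Gulliksen (see [GL]).

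Extend the Koszul complex of the $Q_i$ to a resolution $\mathsf R$ of $\mathsf A$ which is a free graded-commutative differential $\mathsf P$-algebra. Choose the variables $t$ of homological degree $2$ so that the classes $[\partial t]$ form a basis of $\mathsf H_3$. We construct a $\mathsf P$-linear derivation $\vartheta$ of $\mathsf R$, of degree $-2$, commuting with $\partial$. It is zero on the variables of degree $1$, and $\vartheta(t)=\theta[\partial t]\in\mathbb C$. For a variable $z$ of degree $3$ we have $\vartheta(\partial z)\in\mathsf I$, because $\theta$ is well defined on $\mathsf H$. For $z$ of higher degree, $\vartheta(\partial z)$ is by induction a cycle of positive degree. In both cases it is a boundary, and we choose $\vartheta(z)$ with $\partial\vartheta(z)=\vartheta(\partial z)$.

Thus $\vartheta$ acts as a derivation on $\operatorname{Tor}^{\mathsf P}(\mathsf A,\mathbb C)=H(\mathsf R\otimes_{\mathsf P}\mathbb C)$. Each $t$ is a cycle in $\mathsf R\otimes_{\mathsf P}\mathbb C$, and we may assume $\vartheta(t)=1$ for one of them. Then $\vartheta^n(t^n)=n!$, so $\operatorname{Tor}^{\mathsf P}_{2n}(\mathsf A,\mathbb C)\ne0$ for all $n$. This contradicts the syzygy theorem.
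\end{pf}

We can now prove Theorem (1.1), granting the computation of $\nu=\dim\ker\Phi_L$, which is carried out in Proposition (4.1).

\medskip
\begin{pf}[Proof of Theorem (1.1)]
For $g=3,4$ the surface is a complete intersection, and all the maps are surjective by (3.1). In view of (3.1) and Propositions (3.3) and (3.4), it remains to treat $m=1$, $g\ge5$, $e\ge4$. Set $\tau=h^1(\Omega^1_S(2))$. Since $\chi(\Omega^1_S(2))=8g-28$ and $h^2(\Omega^1_S(2))=0$, we have
\begin{equation}
\cork\Phi_L=8g-28+\tau-\binom{g+1}2+\nu=\nu+\tau-\binom{g-7}2.\tag{3.5}
\end{equation}
By [Kn, Proposition 1.4 and Lemma 2.3], $\tau=3$ for $g=5$ and $\tau=1$ for $g=6$. As $\nu=0$ for these genera, the corank is $0$. For $g\ge7$ and $e\ge4$, the same results say that $\tau=0$ except in the following cases, where $\tau=1$:
\begin{itemize}
\item[(1)] $g=7$ and $L=F_1+F_2+F_3$, with $F_i$ elliptic and $F_i\cdot F_j=2$ for $i\ne j$;
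\item[(2)] $g=7$ or $8$, and there is a globally generated $B$ with $B^2=2$, $L\cdot B=6$;
\item[(3)] $g=9$ and $L=2D$;
\item[(4)] $g=9$ and $L=3F+2\Gamma$, with $F$ elliptic, $\Gamma$ effective, $\Gamma^2=-2$, $F\cdot\Gamma=2$;
\item[(5)] $g=10$ and $L=3B$.
\end{itemize}

\begin{claim}{(3.6)}
Let $g\ge7$ and $e\ge4$. Then $\tau=1$ if and only if (b) holds, or (c) holds, or $e\ge5$ and (3) holds. Condition (b) implies $g\le9$, and (c) implies $g\le10$. If (c) holds, then $e=4$ when $g=9$, and $L=3B$ when $g=10$. If $g=8$ and $e=4$, then (c) implies (b).
\end{claim}

\noindent{\it Proof of Claim (3.6):} The bounds on $g$ come from the index theorem. In the cases of equality it gives $L=2(F+F')$ and $L=3B$ respectively.

Assume (b). For $g=7$ the class $L-F-F'$ has square $0$ and degree $4$, so (1) holds. For $g=8$ it has square $2$ and degree $6$, so (c) holds. For $g=9$ we have (3). Conversely (1) implies (b). So does (3) when there is an elliptic quartic $F$: take $F'=D-F$.

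Assume (c). There is no effective $B'$ with $B'^2=2$ and $L\cdot B'\le5$. Indeed the index theorem would give $g=7$ and $L\cdot B'=5$, and then $L-2B'$ has square $0$ and degree $2$. Hence $B$ is nef, as otherwise a reflection would lower its degree. If $B$ had base points, it would be twice an elliptic curve plus a rational curve [SD], contradicting $e\ge4$. So (c) is equivalent to (2) for $g=7,8$. For $g=9$ it is equivalent to (4), by means of $F=L-2B$ and $B=F+\Gamma$. For $g=10$ it is equivalent to (5).

Finally assume (c) with $g=8$, and let $F$ be an elliptic quartic. The class $L-2B$ has square $-2$ and degree $2$, so it is effective and $B\cdot F\le2$. As $B$ is big and globally generated, $B\cdot F=2$. Then $F'=L-B-F$ has square $0$ and degree $4$, and $F\cdot F'=2$. This proves the claim.

\medskip
We now insert Proposition (4.1) in (3.5). Let $e=4$. If (b) holds, or if $g=9$ and (c) holds, the corank is $\binom{g-5}2+1-\binom{g-7}2=2g-12$. Otherwise it is $g-7+\tau$, and by the claim $\tau=1$ exactly when $g=7$ and (c) holds.

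Let $e\ge5$. For $g=7,8$ the corank is $\tau$, as stated. For $g=9$ it is at most $\tau$, so it vanishes unless $L=2D$. In that case $D$ embeds $S$ as a smooth quartic, and $\Phi_L$ is surjective by [CLM, Theorem (1.1) and Remark (2.7)]. For $g\ge10$ the corank is $0$ unless $L=3B$ with $B^2=2$. In that case $B$ makes $S$ a double plane with smooth branch curve, and the corank is $8$ by [D, Proposition 4.7]; see [CLM, Remark (2.7)].
\end{pf}

\sect{4. THE KERNEL OF THE GAUSSIAN MAP}

\begin{stat}{Proposition (4.1)}
Let $L$ be very ample with $g\ge5$ and $e\ge4$, and let $\nu=\dim\ker\Phi_L$.

(i) If $g\le6$, then $\nu=0$.

(ii) Let $e=4$ and $g\ge7$. If (b) holds, or if $g=9$ and (c) holds, then $\nu=\binom{g-5}2$. Otherwise $\nu=\binom{g-6}2$.

(iii) Let $e\ge5$. Then $\nu=0$ for $g=7,8$, and $\nu\le1$ for $g=9$. For $g\ge10$ we have $\nu=\binom{g-7}2$, unless $L=3B$ with $B^2=2$.
\end{stat}

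\begin{pf}
Put $M=L-3\delta$ and $Q=L-2\delta$. Then $\nu=h^0(M)$ by (2.1), and
$$q(M)=2g-20,\qquad q(Q)=2g-10,\qquad (Q,M)=2g-14 .$$
A quadric containing $S$, seen as a section of $Q$, vanishes at $\xi\in S^{[2]}$ exactly when it contains the line spanned by $\xi$. Now $S$ is cut out by quadrics and contains only finitely many lines. So $|Q|$ has no fixed divisor, and by (F5) we have $(Q,G)\ge0$ for every effective $G$. This proves (i).

For (ii) let $F$ be an elliptic quartic and $A=L-F$, so that $A^2=2g-10\ge4$. The subschemes contained in a member of $|F|$ form a prime divisor of class $F-\delta$. Since $(M,F-\delta)=-2$, it lies in every member of $|M|$. Therefore
$$\nu=h^0(A-2\delta)=\dim I_2(A).$$

\begin{claim}{(4.2)}
$A$ is nef. If $G$ is an elliptic curve with $A\cdot G\le2$, then $L\cdot G=4$ and $F\cdot G=2$.
\end{claim}

By Claim (4.2) and [SD], $A$ is globally generated, of genus $g-4$. Also by [SD], it maps $S$ two to one onto a surface of minimal degree if such a $G$ exists or if $A=2B$ with $B^2=2$, and otherwise it is normally generated. The dimension of $I_2(A)$ is $\binom{g-5}2$ in the first case and $\binom{g-6}2$ in the second. The first case occurs for some $F$ exactly when (b) holds, or $g=9$ and (c) holds (take $F=L-2B$). This gives (ii).

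\medskip
\noindent{\it Proof of Claim (4.2):} Let $G$ be a curve with $u=F\cdot G>0$, and put $c=L\cdot G$. Projecting $L$ to the span of $F$ and $G$ gives
$$12\le L^2\le\frac{8c}u-\frac{16\,G^2}{u^2}.$$
If $G^2=-2$ and $A\cdot G<0$, then $1\le c\le u-1$. The inequality forces $u=2$, $c=1$ and equality throughout. Then $L=\frac52F+2G$, which is impossible since $F$ is primitive. So $A$ is nef.

Let $G$ be elliptic with $j=A\cdot G\in\{1,2\}$. Then $c=u+j\ge4$, while the inequality gives $u\le2j$. Hence $j=2$ and $2\le u\le4$. If $u\ge3$ the inequality also gives $g=7$. Then $A-G$ has square $0$ and degree $6-u\in\{2,3\}$, contradicting $e=4$. This proves the claim.

\medskip
We turn to (iii). Let $g\ge10$ and exclude $L=3B$ with $B^2=2$. By Lemma (2.5) no class is deep for $M$. If $g\ge11$, Lemma (2.2) gives $\nu=\chi(M)=\binom{g-7}2$. If $g=10$, then $M$ is primitive of square zero, and $\nu=3$ by Lemma (2.4)(i) and (F6). For the remaining genera we use the following.

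\begin{claim}{(4.3)}
Let $e\ge5$ and $g\ge7$. Every effective divisor $G\ne0$ on $S^{[2]}$ has $(Q,G)\ge1$. If equality holds, then $G$ is prime and $q(G)\ge-2$.
\end{claim}

\noindent{\it Proof of Claim (4.3):} Suppose that $G$ is prime and $(Q,G)=0$. Then $q(G)<0$, so $G$ is a multiple of a positive root $D-b\delta$ with $L\cdot D=4b$. This root is not $\delta$, so $b\ge1$. The case $b=1$ contradicts $e\ge5$. The case $b\ge2$ contradicts the index inequality $16b^2\ge12(2b^2-2)$. This proves the first assertion, and the second follows from it and (F5).

\medskip
For $g=7$ we have $(Q,M)=0$, so $M$ is not effective.

For $g=8$ we have $(Q,M)=2$ and $q(M)=-4$. By (F5) a member of $|M|$ is not prime. So it is a sum $G_1+G_2$ with $(Q,G_i)=1$, and $G_1\ne G_2$ because $M$ is not divisible by $2$. From $q(M)=-4$ we see that both $G_i$ are roots. One of them is $D-b\delta$ with $b\ge2$ and $L\cdot D=4b+1$. But $(4b+1)^2<14(2b^2-2)$, contradicting the index theorem.

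For $g=9$ we have $(Q,M)=4$, $q(M)=-2$ and $q(Q)=8$. Suppose that $\nu\ge2$, and let $P=D-b\delta$ be the moving part of $|M|$. Then $q(P)\ge0$ and $b\ge0$ by (F5). Thus $P\ne M$ and $1\le(Q,P)\le3$. The index theorem gives $8q(P)\le9$, so $q(P)=0$. Hence $D^2=2b^2$ and $0<L\cdot D\le4b+3$, and $32b^2\le(L\cdot D)^2$ forces $b\le1$. The case $b=0$ contradicts $e\ge5$. If $b=1$, then $L\cdot D$ is $6$ or $7$. In the first case $L-2D$ has square $0$ and degree $4$, again contradicting $e\ge5$. In the second case $(Q,M-P)=1$ and $q(M-P)=-4$, contradicting Claim (4.3).
\end{pf}

\sect{5. POLARIZATIONS THAT ARE NOT VERY AMPLE}

Let $L$ be ample but not very ample. By [SD], either $e=1$, or $L$ is globally generated and one of the following holds: $g=2$; $g=5$ and $L=2B$; $g\ge3$ and $e=2$. In these last three cases $S$ is a finite double cover of a smooth surface $T$, branched along a smooth curve $\Sigma\in|-2K_T|$. Moreover $L$ is the pull-back of an ample $H$ with $H^0(L)=H^0(H)$. The pair $(T,H)$ is respectively $(\PP^2,\OO(1))$, $(\PP^2,\OO(2))$, or the scroll $\PP(f_*L)\cong\mathbb F_n$ with its tautological class, where $f$ is an elliptic pencil of degree $2$.

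\begin{stat}{Proposition (5.1)}
(i) If $e=1$, then for all $m\ge1$
$$\cork\Phi_{L,L^m}=(m+1)(m+2)(g-1)+m-22+\big(9-(m+1)g\big)^++\big(13-(m+1)g\big)^+.$$

(ii) In the three double cover cases the corank of $\Phi_L$ is respectively $0$, $3$ and
$$(g-4)^++(g-6-n)^++(g-6)^++(g-6+n)^+.$$

(iii) In the double cover cases with $m\ge2$, the map $\Phi_{L,L^m}$ is surjective if $g=m=2$. Otherwise
$$\cork\Phi_{L,L^m}=2(m+1)(g+1)-3K_T^2+h^0(-2K_T-(m+1)H).$$
\end{stat}

\begin{pf}
(i) Let $f:S\to\PP^1$ be given by $F$, where $L\cdot F=1$. All fibres are integral. The class $\Gamma=L-gF$ has square $-2$ and $\Gamma\cdot F=1$, so it is a section. As $L\cdot\Gamma=g-2$, we have $g\ge3$. Thus $S$ has a Weierstrass equation $y^2=x^3+\alpha x+\beta$, where $\alpha,\beta\in\mathbb C[s,t]$ have degrees $8,12$ and $x,y$ have weights $4,6$. For $j\ge1$,
$$f_*\OO(j\Gamma)=\OO\oplus\bigoplus_{i=2}^j\OO(-2i).$$

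The curve $\Gamma$ is fixed in $|L|$. So, after division by its equation, the image of $\Phi_{L,L^m}$ lies in $H^0(mL+(g-2)F)\cdot(s\,dt-t\,ds)$. It is the whole of this space, by the tensors used in Lemma (3.2), since $f_*(mL-F)$ is globally generated. Hence the rank is $m^2(g-1)+m(g-2)+2$.

Put $j=m+1$. As in [T], we use the sequence
$$0\to\OO(-2F)\to\Omega^1_S\to\mathcal I_Z(2F)\to0,$$
where $Z$ is the critical scheme of $f$, of length $24$. The bundles $jL\pm2F$ have no higher cohomology. So $h^1(\Omega^1_S\otimes L^j)$ is the corank of $H^0(jL+2F)\to H^0(\OO_Z)$. On $Z$ we have $y=0$ and $3x^2=-\alpha$. Since $j\ge2$, the image of this map is the part of degree $jg+2$ of
$$\mathbb C[s,t,x]/(3x^2+\alpha,\ x^3+\alpha x+\beta).$$
This ring is a one-dimensional complete intersection with Hilbert series $(1+z^4)(1-z^{12})/(1-z)^2$. Therefore $h^1(\Omega^1_S\otimes L^j)=(9-jg)^++(13-jg)^+$. Together with $\chi(\Omega^1_S\otimes L^j)=2j^2(g-1)-20$, this gives (i).

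(ii), (iii) We follow the method of [D]. Write $K=K_T$ and $G=(m+1)H+K$. Under the covering involution the source and target of $\Phi_{L,L^m}$ split as
$$R(H,mH)\oplus R(H,mH+K),\qquad H^0(\Omega^1_T((m+1)H))\oplus H^0(\Omega^1_T(\log\Sigma)(G)).$$
On the first summand the map is $\Phi_{H,mH}$, which is surjective by Lemma (3.2), or by [W] for $\PP^2$. On the second it is $\Phi_{H,mH+K}$, followed by the inclusion coming from the residue sequence
$$0\to\Omega^1_T(G)\to\Omega^1_T(\log\Sigma)(G)\to\OO_\Sigma(G)\to0 .$$

If $G=0$, that is if $(g,m)=(2,2)$ or $(3,1)$, then $\Sigma$ is irreducible and $H^0(\Omega^1_T(\log\Sigma))=0$. So the corank is $0$. Assume from now on that $G\ne0$.

Let $m\ge2$. Then $G$ is ample. The map $\Phi_{H,mH+K}$ is surjective by the results just quoted, except when $mH+K=0$, and then its target is zero. By Bott vanishing the corank is $h^0(\OO_\Sigma(G))$. Now $-K\cdot H=g+1$, $\chi(\OO_\Sigma)=-K^2$ and $h^1(\OO_\Sigma(G))=h^0(-K-G)$. This gives (iii).

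Let $m=1$. Since $H^0(H+K)=0$, the corank is $h^0(\Omega^1_T(\log\Sigma)(G))$. On $\PP^2$ we have $G=\OO(-1)$ or $\OO(1)$, and the residue sequence gives $0$ or $3$. On the scroll we have $G=(g-3)F$ with $g\ge4$, so that $h^0(\Omega^1_T(G))=g-4$ and $h^1(\Omega^1_T(G))=g-2$. The connecting map of the residue sequence is surjective, because on $H^0(\OO_T(G))$ it is multiplication by the class of $\Sigma$. Finally
$$h^0(\OO_\Sigma(G))=g-2+h^1(-K-G),$$
and the direct image of $-K$ on $\PP^1$ is $\OO(2+n)\oplus\OO(2)\oplus\OO(2-n)$. This gives (ii).
\end{pf}

\sect{6. HIGHER GAUSSIAN MAPS}

Let $P=A-j\delta\in\CC$ with $j\ge0$. The bundle $\Sym^jT_S$ is semistable of degree zero and $A$ has positive degree. By Serre duality on $S$ we get $H^i(E,P|_E)=0$ for $i\ge2$. Counting dimensions,
\begin{equation}
\cork r_P=h^1(E,P|_E)+\epsilon(P-E)-\epsilon(P).\tag{6.1}
\end{equation}

\begin{pf}[Proof of Theorem (1.2)]
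Put $N=L-k\delta$ and $M=N-E=L-a\delta$. Both lie in $\CC$. By Lemma (2.5), both assertions will follow if we show that $r_N$ is surjective exactly when no class is deep for $M$. If there is no deep class, then $H^1(M)=0$ by Lemma (2.4), and $r_N$ is surjective. Conversely, if there is a deep class and $N$ is nef, then $H^1(N)=0$, so $\cork r_N=h^1(M)>0$. The following two claims deal with the case where $N$ is not nef.

\begin{claim}{(6.2)}
If $N$ is not in the closed movable cone, then $r_N$ is not surjective.
\end{claim}

\noindent{\it Proof of Claim (6.2):} Subtract divisors $\Theta_\kappa$ one at a time, as in Lemma (2.2), until a class $P$ in the closed movable cone is reached. Then $N=P+Z$, where $Z\ne0$ is fixed in $|N|$, $P\in\CC$ and $q(P)\ge q(N)$.

If $E$ is a component of $Z$, then $r_N=0$, while its target has dimension at least $\chi(N)-\chi(M)>0$. Suppose it is not. Multiplication by the equation of $Z$ embeds $H^0(P|_E)$ in $H^0(N|_E)$ and takes the image of $r_P$ onto that of $r_N$. So it suffices to show that $r_P$ is not surjective. We have $0\le(P,\delta)\le(N,\delta)$, hence
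$$q(P-E)=q(P)-4(P,\delta)-8\ge q(M)>0$$
and $P-E\in\CC$. Since $\epsilon(P)=0$, by (6.1) and Lemma (2.2) we only need a deep root for $P-E$. Any positive root $\kappa$ with $(P-E,\kappa)\le-3$ will do, whatever its divisibility.

Let $\kappa=D-b\delta$ be the root of the first divisor subtracted, so that $b\ge1$. After the last subtraction of $\Theta_\kappa$ the value of $\deg_\kappa$ is at most $1$, and subtracting other prime divisors does not increase it. Thus $(P,\kappa)\le\dv\kappa$ and $(P-E,\kappa)\le\dv\kappa-4b$. We are done unless $\kappa=2D'-\delta$. In that case $\kappa'=D'-\delta$ is a positive root with $2(P,\kappa')=(P,\kappa)-(P,\delta)\le2$. So $(P-E,\kappa')\le-3$, and the claim is proved.

\begin{claim}{(6.3)}
If $N$ is in the closed movable cone but is not nef, then $H^1(E,N|_E)\ne0$.
\end{claim}

In this situation $\epsilon(N)=0\le\epsilon(M)$. So Claim (6.3) and (6.1) show that $r_N$ is not surjective, which completes the proof of the theorem.

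\medskip
\noindent{\it Proof of Claim (6.3):} The set $W(N)$ is nonempty and consists of plane classes $\kappa=2D-b\delta$ with $b\ge1$. Crossing their walls one at a time gives Mukai flops $X=X_0\dashrightarrow\dots\dashrightarrow X_r$, with $N$ nef on $X_r$. On a line in a plane to be flopped, $N$ has degree $-n\le-1$ and $M$ has degree $-n-2b\le-3$.

{\it Case 1: none of the classes $D$ is proportional to $L$.} Choose $v\in H^{1,1}(S)$ orthogonal to $L$ but to none of the $D$. Deform $(S,L)$ over a disc in the direction $v$, and let $\phi_0:\mathcal X_0\to\mathbb D$ be the family of Hilbert squares. The divisor $E$ and the line bundles $M,N$ extend to $\mathcal X_0$.

We use the construction in [H, proofs of Theorem 3.4 and Lemma 3.6]. For a plane $\Pi$ of the first flop, the extension
$$0\to\Omega^1_\Pi\to\mathcal N_{\Pi/\mathcal X_0}\to\OO_\Pi\to0$$
has class $v|_\Pi\ne0$, so $\mathcal N_{\Pi/\mathcal X_0}=\OO(-1)^{\oplus3}$. The standard flop of these planes is a smooth family $\phi_1:\mathcal X_1\to\mathbb D$ with central fibre $X_1$ and the same period map. Repeating, we get families $\phi_i:\mathcal X_i\to\mathbb D$ for all $i\le r$.

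Let $\varpi$ be the analytic contraction of the planes to be flopped in $\mathcal X_i$. Let $G$ be $M$ or $N$, of degree $-l$ on their lines. The conormal bundles are $\OO(1)^{\oplus3}$, and line bundles on $\PP^2$ have no $H^1$. By the theorem on formal functions, $R^1\varpi_*G=0$, and each plane contributes
$$\sum_{j\ge0}\binom{j+2}2h^2(\OO_{\PP^2}(j-l))=\binom{l+2}5$$
to the length of $R^2\varpi_*G$. On the flopped side $G$ has the same direct image and no higher ones. Also $R^3\phi_{i+1*}G$ vanishes near $0$, by (F2) and base change. The Leray spectral sequence therefore gives
$$0\to(R^2\phi_{i+1*}G)_0\to(R^2\phi_{i*}G)_0\to H^0(R^2\varpi_*G)\to0 .$$
Since $(R^2\phi_{r*}N)_0=0$, summing over all the planes yields
$$\operatorname{length}(R^2\phi_{0*}N)_0=\sum\binom{n+2}5<\sum\binom{n+2b+2}5\le\operatorname{length}(R^2\phi_{0*}M)_0 .$$
If $H^1(E,N|_E)$ were zero, base change would make $(R^2\phi_{0*}M)_0\to(R^2\phi_{0*}N)_0$ injective. This is a contradiction.

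{\it Case 2: some $D$ is proportional to $L$.} On a very general small deformation of $(S,L)$, the set $W(N)$ is still nonempty and consists of plane classes. By semicontinuity we may assume $\Pic S=\mathbb ZH$, with $H$ ample and $H^2=2d$.

We first show that $r\le2$. Identify $yH-x\delta$ with $x+y\sqrt d$ in the ring $\mathbb Z[z]/(z^2-d)$. Roots have norm $1$ and plane classes have norm $5$. For $x,y>0$ the corresponding wall is spanned by $H-(dy/x)\delta$, and $dy/x$ is an increasing function of $(x+y\sqrt d)/\sqrt{x^2-dy^2}$. The ring has at most two ideals of index $5$. So if $r\ge3$, there are $\kappa,\kappa'\in W(N)$ with $\kappa'=u\kappa$, where $u>1$ is a unit of norm $1$. As $\kappa'/\sqrt5>u$, the root $u$ would belong to $W(N)$, which is impossible.

Let $\pi_i$ be the contraction of the planes to be flopped in $X_i$, and let $E_1\subset X_1$ be the strict transform of $E$. We next show that the map $H^2(X_1,M)\to H^2(X_1,N)$ induced by $E_1$ is surjective. If $r=1$ its target is zero.

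Let $r=2$, and suppose that $E_1$ contains a plane $\Pi$ contracted by $\pi_1$. This plane meets the planes created by the first flop in a finite set, since their curve classes are not proportional. Removing this set from $\Pi$ leaves a smooth rational surface $U\subset E$, closed in the complement of the exceptional locus of $\pi_0$. As $S$ is not unirational, $U$ is the part of $p^{-1}(\Gamma)$ outside this locus, for some rational curve $\Gamma\subset S$. No fibre of $p$ is contracted by $\pi_0$, so $U\to\Gamma$ is smooth and surjective. Then $\Gamma$ is smooth, which is impossible in Picard rank one.

So the fibres of $\pi_1|_{E_1}$ have dimension at most one, and $R^2\pi_{1*}M\to R^2\pi_{1*}N$ is surjective. Since $H^2(X_2,N)=0$, Lemma (2.3)(iii) gives the required surjectivity.

Finally, multiplication by the equation of $E$ gives a commutative diagram with exact rows
$$\begin{array}{ccccccc}
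H^2(X_1,M)&\to&H^2(X,M)&\to&H^0(R^2\pi_{0*}M)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H^2(X_1,N)&\to&H^2(X,N)&\to&H^0(R^2\pi_{0*}N)&\to&0 .
\end{array}$$
The left vertical map is surjective. The right one is not injective, because $\mu(n+2b)>\mu(n)$. Hence the middle one is not injective. Its kernel is a quotient of $H^1(E,N|_E)$, and the claim follows.
\end{pf}

{\bf (6.4)} {\it Remark.} The hypothesis $L^2>2(k+2)^2$ cannot be omitted from Theorem (1.2). A smooth quartic containing a line contains an elliptic cubic, and yet $\Phi_L$ is surjective. For $k=1$ and $L$ ample, the missing degrees are covered by Theorem (1.1) and Proposition (5.1). For $k\ge2$ we do not treat them, and we do not compute the nonzero coranks. When $k$ is large with respect to $L$ the map $\gamma^k_L$ is zero, and its surjectivity becomes the question of the vanishing of $H^0(\Sym^k\Omega^1_S\otimes L^2)$; see [AH] for the case of double planes.

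\sect{REFERENCES}
\begin{itemize}\small
\item[{[AH]}] Anella, F., H\"oring, A.: The cotangent bundle of K3 surfaces of degree two. {\it \'Epijournal G\'eom. Alg\'ebrique}, special volume in honour of C. Voisin (2023).
\item[{[BM]}] Bayer, A., Macr\`\i, E.: MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations. {\it Invent. Math.} {\bf 198} (2014) 505--590.
\item[{[Bo]}] Boucksom, S.: Divisorial Zariski decompositions on compact complex manifolds. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 37} (2004) 45--76.
\item[{[CLM]}] Ciliberto, C., Lopez, A.F., Miranda, R.: On the corank of Gaussian maps for general embedded K3 surfaces. arXiv:alg-geom/9411008.
\item[{[DM]}] Debarre, O., Macr\`\i, E.: On the period map for polarized hyperk\"ahler fourfolds. {\it Int. Math. Res. Not.} (2019); arXiv:1704.01439.
\item[{[D]}] Duflot, J.: Gaussian maps for double coverings. {\it Manuscripta Math.} {\bf 82} (1994) 71--87.
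\item[{[EGL]}] Ellingsrud, G., G\"ottsche, L., Lehn, M.: On the cobordism class of the Hilbert scheme of a surface. {\it J. Algebraic Geom.} {\bf 10} (2001) 81--100.
\item[{[GL]}] Gulliksen, T.H., Levin, G.: Homology of local rings. {\it Queen's Papers in Pure and Appl. Math.} {\bf 20}, 1969.
\item[{[HT]}] Hassett, B., Tschinkel, Y.: Moving and ample cones of holomorphic symplectic fourfolds. {\it Geom. Funct. Anal.} {\bf 19} (2009) 1065--1080.
\item[{[H]}] Huybrechts, D.: Birational symplectic manifolds and their deformations. {\it J. Differential Geom.} {\bf 45} (1997) 488--513.
\item[{[Kn]}] Knutsen, A.L.: Global sections of twisted normal bundles of K3 surfaces and their hyperplane sections. arXiv:1811.09805.
\item[{[KL]}] Knutsen, A.L., Lopez, A.F.: A sharp vanishing theorem for line bundles on K3 or Enriques surfaces. {\it Proc. Amer. Math. Soc.} {\bf 135} (2007) 3495--3498.
\item[{[KM]}] Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties. Cambridge Univ. Press, 1998.
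\item[{[M1]}] Markman, E.: A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In: {\it Complex and differential geometry}. Springer, 2011, 257--322.
\item[{[M2]}] Markman, E.: Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections. {\it Kyoto J. Math.} {\bf 53} (2013) 345--403.
\item[{[Ms]}] Mastroeni, M.: Koszul almost complete intersections. {\it J. Algebra} {\bf 501} (2018) 285--302.
\item[{[PP]}] Pareschi, G., Purnaprajna, B.P.: Canonical ring of a curve is Koszul: a simple proof. {\it Illinois J. Math.} {\bf 41} (1997) 266--271.
\item[{[R]}] R\'\i os Ortiz, \'A.D.: Higher Gaussian maps on K3 surfaces. arXiv:2112.09101.
\item[{[SD]}] Saint-Donat, B.: Projective models of K3 surfaces. {\it Amer. J. Math.} {\bf 96} (1974) 602--639.
\item[{[T]}] Totaro, B.: Bott vanishing for algebraic surfaces. {\it Trans. Amer. Math. Soc.} {\bf 373} (2020) 3609--3626.
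\item[{[V]}] Verbitsky, M.: Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds. {\it Compos. Math.} {\bf 143} (2007) 1576--1592.
\item[{[W]}] Wahl, J.: The Jacobian algebra of a graded Gorenstein singularity. {\it Duke Math. J.} {\bf 55} (1987) 843--871.
\item[{[WW]}] Wierzba, J., Wi\'sniewski, J.A.: Small contractions of symplectic 4-folds. {\it Duke Math. J.} {\bf 120} (2003) 65--95.
\end{itemize}

\end{document}
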